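# Riemann–Roch away from the small primes by one finite difference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. and J. Navarro Garmendia proved that, over any field, the codimension-$n$ Grothendieck–Riemann–Roch formula for a projective morphism of relative dimension $d$ holds after inverting the primes $p\le\max\{n,n+d+1\}$. We give a direct proof. An explicit finite difference replaces any $K$-class by a class supported in codimension $n+d$, without changing either side of the formula. For such a class the formula involves only leading terms. No Riemann–Roch theorem is assumed.

## 1. Introduction

All schemes are quasi-projective over an arbitrary field, and all regular schemes have pure dimension. For regular $W$ write $K(W)=K_0(W)=G_0(W)$. Let $F^q=F^qK(W)$ be the subgroup generated by sheaves supported in codimension at least $q$. It is an ideal, since tensoring with a vector bundle does not enlarge supports.

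For smooth $W$ put
$$K_{\le r}(W)=K(W)/F^{r+1},\qquad \mathrm{CH}^{\le r}(W)=\mathrm{CH}^*(W)/\mathrm{CH}^{>r}(W).$$
A subscript $R$ denotes tensor product with a subring $R\subset\mathbf Q$.

Let $s_j\colon K(W)\to \mathrm{CH}^j(W)$ be the additive Newton class, with $s_j(L)=c_1(L)^j$ for a line bundle $L$. If $1/r!\in R$, then
$$\mathrm{ch}=\sum_{j\le r}s_j/j!\colon K(W)_R\longrightarrow \mathrm{CH}^{\le r}(W)_R$$
is a ring homomorphism, by the splitting principle. If $1/(r+1)!\in R$, then $(1-e^{-z})/z$ and its inverse have coefficients in $R$ through degree $r$. Todd classes are then defined in $\mathrm{CH}^{\le r}(W)_R$.

Throughout, $f\colon X\to Y$ is a projective morphism of smooth schemes, $n\ge0$, and
$$d=\dim X-\dim Y,\qquad m=n+d,\qquad T_f=T_X-f^*T_Y .$$

**Theorem A** ([NN, Theorem 1.1]). *Let $N=\max\{n,m+1\}$ and $\Lambda=\mathbf Z[1/N!]$. If $m\ge0$, the square*
$$
\begin{array}{ccc}
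K_{\le m}(X)_\Lambda&\xrightarrow{\qquad f_!\qquad}&K_{\le n}(Y)_\Lambda\\[2pt]
{\scriptstyle\mathrm{ch}}\big\downarrow&&\big\downarrow{\scriptstyle\mathrm{ch}}\\[2pt]
\mathrm{CH}^{\le m}(X)_\Lambda&\xrightarrow{\ f_*(\mathrm{Td}(T_f)\,\cdot\,-)\ }&\mathrm{CH}^{\le n}(Y)_\Lambda
\end{array}
$$
*commutes, and its vertical arrows are isomorphisms of filtered rings. In particular, for $\alpha\in K(X)$,*
$$\mathrm{ch}_n(f_!\alpha)=f_*[\mathrm{ch}(\alpha)\,\mathrm{Td}(T_f)]_m\quad\text{in }\mathrm{CH}^n(Y)_\Lambda .$$
*If $m<0$, this formula holds with both sides equal to zero.*

### Previous results

The formula with rational coefficients is Grothendieck's [BS]. Integral versions are due to Jouanolou for closed immersions [J] and to Fulton and MacPherson for coverings [FM]. In characteristic zero, Pappas [P] proved an integral formula that implies the one above, using resolution of singularities and weak factorization. Matsumoto [M] gave a version whose denominators depend on projective embeddings.

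Fulton and Lang [FL, III.4] deduced the rational formula from Adams–Riemann–Roch. Adams operations were used to bound the torsion of Chern classes by Maillot and Rössler [MR], and the denominators of the Chern character by Haution [H].

The only proof of Theorem A in all characteristics that I know is that of [NN]. It quotes Adams–Riemann–Roch, the leading term of Riemann–Roch without denominators, and the multiplicativity of the topological filtration. It then has four steps:

1. Transport $f_!$ to an auxiliary direct image $P_f$ on truncated Chow rings, and compute its associated graded map.
2. Descend the Adams operations to $K_{\le r}$, and conjugate Adams–Riemann–Roch into an intertwining relation for $P_f$.
3. Show, prime by prime, that the numbers $a^j-a^i$ with $1\le a\le m+1$ generate the unit ideal.
4. Use this to kill the inhomogeneous components of $P_f$.

### What is new

We replace these four steps by one formula. The class
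$$\beta=\frac1{m!}\sum_{a=1}^{m+1}(-1)^{m+1-a}\binom m{a-1}\,a^d\,\theta^a(-T_f)\,\psi^a\alpha$$
lies in $F^m$, has leading term $[\mathrm{ch}(\alpha)\mathrm{Td}(T_f)]_m$, and satisfies $s_n(f_!\beta)=s_n(f_!\alpha)$. Here $\psi^a$ and $\theta^a$ are the Adams operations and Bott classes. The only arithmetic needed is the value of the $m$-th difference of $a^j$ for $j\le m$. The multiplicativity theorem for the filtration is not used.

The computation gives slightly more than the formula in Theorem A, because it never inverts $n!$.

**Theorem B.** *If $m\ge0$, then for every $\alpha\in K(X)$,*
$$s_n(f_!\alpha)=n!\,f_*[\mathrm{ch}(\alpha)\,\mathrm{Td}(T_f)]_m\quad\text{in }\mathrm{CH}^n(Y)\otimes\mathbf Z[1/(m+1)!].$$

This retains information at the primes $m+1<p\le n$, which Theorem A discards. The paper [NN] announces two companion papers on formulas with integer multipliers. I have not seen them, and make no priority claim for Theorem B relative to them.

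The idea of starting from Adams–Riemann–Roch, and identity (3) below, come from [FL]. The idea of using $\psi^1,\dots,\psi^{m+1}$ together comes from [NN]. Isolating a weight by interpolation is a familiar device, for instance for multiplication maps on abelian varieties.

Section 2 states two classical facts, both of which [NN] takes from the literature. Section 3 is the new proof. Section 4 proves the two facts by standard arguments, arranged so that one deformation gives both. We assume only the foundations of $K_0$ and Chow groups: Chern classes, dévissage, projection formulas, Koszul resolutions, the projective bundle theorem and the splitting principle.

## 2. Two classical facts

**Lemma 1 (leading terms).** *Let $W$ be smooth.*

(a) *The rule $[Z]\mapsto[\mathcal O_Z]$ defines a surjection $\mathrm{cl}\colon \mathrm{CH}^q(W)\to F^q/F^{q+1}$. We say that $\beta\in F^q$* lifts *$b$ if its class is $\mathrm{cl}(b)$.*

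(b) *If $\beta\in F^qK(X)$ lifts $b$, then $f_!\beta$ lies in $F^{q-d}K(Y)$ and lifts $f_*b$.*

(c) *If $\beta\in F^qK(W)$ lifts $b$, then $s_j(\beta)=0$ for $j<q$, and $s_q(\beta)=q!\,b$.*

These statements persist after tensoring with $R\subset\mathbf Q$.

**Corollary 2.** *If $1/r!\in R$, then $\mathrm{ch}\colon K_{\le r}(W)_R\to \mathrm{CH}^{\le r}(W)_R$ is an isomorphism of filtered rings. On graded pieces it is inverse to $\mathrm{cl}$.*

*Proof.* By (c), the ring homomorphism $\mathrm{ch}$ preserves the filtrations, kills $F^{r+1}$, and satisfies $\mathrm{ch}_q\circ\mathrm{cl}=\mathrm{id}$ for $q\le r$. Since $\mathrm{cl}$ is surjective, $\mathrm{ch}$ is bijective on graded pieces. It is therefore bijective on each step of the finite filtrations. In particular the filtration on the source is multiplicative, because the one on the target is. ∎

For $a\ge1$, the Adams operation $\psi^a$ is the natural ring endomorphism of $K$ with $\psi^aL=L^a$ for line bundles. By the splitting principle,
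$$s_j\circ\psi^a=a^j s_j. \tag{1}$$
The Bott class $\theta^a(E)$ of a vector bundle is the natural class that turns sums into products and satisfies
$$\theta^a(L)=1+L^{-1}+\dots+L^{-(a-1)}.$$

**Lemma 3 (Adams–Riemann–Roch).** *Bott classes become units after inverting $a$, so $\theta^a$ extends to virtual bundles. For $\alpha\in K(X)$,*
$$\psi^af_!\alpha=f_!\big(\theta^a(-T_f)\,\psi^a\alpha\big)\quad\text{in }K(Y)[1/a].$$

## 3. The proof

### Proof of Theorem B

Put $R=\mathbf Z[1/(m+1)!]$ and $t=\mathrm{Td}(T_f)$. In $\mathrm{CH}^{\le m}(X)_R$ write
$$t\cdot\mathrm{ch}(\alpha)=u_0+\dots+u_m,\qquad \deg u_j=j .$$
For $1\le a\le m+1$ define $\alpha_a\in K(X)_R$ and $w_a\in R$, and then $\beta$, by
$$\alpha_a=a^d\,\theta^a(-T_f)\,\psi^a\alpha,\qquad w_a=\frac{(-1)^{m+1-a}}{(a-1)!\,(m+1-a)!},\qquad \beta=\sum_a w_a\alpha_a .$$
Take the coefficient of $z^m$ in Lagrange's interpolation formula for $z^j$ at the nodes $1,\dots,m+1$. This gives
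$$\sum_a w_a\,a^j=\begin{cases}0,&0\le j<m,\\ 1,&j=m.\end{cases}\tag{2}$$

**On $Y$.** Lemma 3 says $f_!\alpha_a=a^d\psi^af_!\alpha$. By (1) and (2),
$$s_n(f_!\beta)=\sum_a w_a\,a^{d+n}\,s_n(f_!\alpha)=s_n(f_!\alpha).$$

**On $X$.** We have
$$\frac z{1-e^{-z}}\cdot\frac a{1+e^{-z}+\dots+e^{-(a-1)z}}=\frac{az}{1-e^{-az}}. \tag{3}$$
All three series have coefficients in $R$ through degree $m$, so (3) holds in $R[z]/(z^{m+1})$. At $z=c_1(E)$ it says that
$$\mathrm{Td}(E)\cdot a^{\operatorname{rk}E}\,\mathrm{ch}\big(\theta^a(-E)\big)=\sum_j a^j\,\mathrm{Td}_j(E)$$
for every line bundle $E$. Both sides turn sums into products, so by the splitting principle the equality holds for $E=T_f$. Multiplying it by $\mathrm{ch}(\psi^a\alpha)=\sum_j a^j\mathrm{ch}_j(\alpha)$ gives
$$t\cdot\mathrm{ch}(\alpha_a)=\sum_{j=0}^m a^ju_j .$$
Hence $t\cdot\mathrm{ch}(\beta)=u_m$ by (2). Since $t$ has constant term $1$ and $u_m$ has top degree, $\mathrm{ch}(\beta)=u_m$. By Corollary 2, $\beta$ lies in $F^mK(X)_R$ and lifts $u_m$.

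**Conclusion.** By Lemma 1(b), $f_!\beta$ lies in $F^nK(Y)_R$ and lifts $f_*u_m$. By Lemma 1(c),
$$s_n(f_!\alpha)=s_n(f_!\beta)=n!\,f_*u_m .\qquad ∎$$

### Proof of Theorem A

When $m\ge0$, the vertical arrows are isomorphisms of filtered rings by Corollary 2, and the top arrow is well defined by Lemma 1(b). All the remaining assertions follow once we check the formula over $\Lambda$ in each degree $n'$ with $0\le n'\le n$.

If $n'+d\ge0$, apply Theorem B to $n'$ and divide by $n'!$. This is allowed because $n'!$ and $(n'+d+1)!$ are units in $\Lambda$.

If $n'+d<0$, the right side is zero. The left side is zero by Lemma 1(c), because $f_!\alpha\in F^{-d}$ and $-d>n'$. ∎

## 4. Proofs of the two classical facts

### 4.1. One deformation

For a vector bundle $E$ of rank $q$ put $\lambda(E)=\sum_j(-1)^j[\bigwedge^jE^\vee]$. If $E$ splits into line bundles $L_i$, then $\lambda(E)=\prod_i(1-L_i^{-1})$. The splitting principle gives
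$$\psi^a\lambda(E)=\theta^a(E)\,\lambda(E),\qquad s_j(\lambda(E))=\begin{cases}0,&j<q,\\ q!\,c_q(E),&j=q.\end{cases}\tag{4}$$
Indeed, as an integer polynomial in the Chern roots $z_i$, the class $s_j(\lambda(E))$ is $j!$ times the degree-$j$ part of $\prod_i(1-e^{-z_i})$.

**Lemma 4.** *Let $i\colon Z\to W$ be a closed immersion of codimension $q$, with $W$ smooth and $Z$ regular. Let $\mathcal N$ be its normal bundle. Then, for $\alpha\in K(Z)$,*
$$\psi^ai_!\alpha=i_!\big(\theta^a(\mathcal N)\,\psi^a\alpha\big),\qquad s_j([\mathcal O_Z])=\begin{cases}0,&j<q,\\ q!\,[Z],&j=q.\end{cases}$$

We allow $Z$ to be regular rather than smooth in order to cover imperfect fields. On non-smooth schemes, Chern classes act by cap product [F, §3.2].

*Proof.* The case $q=0$ is trivial, so let $q\ge1$. Let $\rho\colon Q\to Z$ be the bundle of lines in $\mathcal N\oplus\mathcal O$, and let $E$ be its universal quotient bundle, of rank $q$. The summand $\mathcal O$ gives a regular section of $E$. Its zero scheme is the zero section $\sigma\colon Z\to Q$, and $\sigma^*E=\mathcal N$. Thus $\sigma_*[Z]=c_q(E)\cap[Q]$, and the Koszul resolution gives
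$$\lambda(E)\,\gamma=\sigma_!\sigma^*\gamma\qquad(\gamma\in K(Q)).\tag{5}$$

We use the deformation to the normal cone of [BFM], as described in [F, §5.1]. Let $M$ be the blow-up of $W\times\mathbf P^1$ along $Z\times\{\infty\}$. It is regular, and the projection $\mu\colon M\to W$ is projective. The fibre of $M$ over $0$ is $W$. The fibre over $\infty$ is the sum of the Cartier divisors $Q$ and $\widetilde W=\mathrm{Bl}_ZW$. Since the two fibres are linearly equivalent,
$$[\mathcal O_W]=[\mathcal O_Q]+[\mathcal O_{\widetilde W}(-Q)]\ \text{ in }K(M),\qquad [W]=[Q]+[\widetilde W]\ \text{ in }\mathrm{CH}_*(M).\tag{6}$$

The scheme $Z\times\mathbf P^1$ embeds in $M$. It misses $\widetilde W$, and meets $W$ and $Q$ transversally in $i(Z)$ and $\sigma(Z)$. Pull $\alpha$ back to $Z\times\mathbf P^1$ and push it forward to a class $\xi\in K(M)$. Then
$$\xi|_W=i_!\alpha,\qquad \xi|_Q=\sigma_!\alpha=\lambda(E)\,\rho^*\alpha,\qquad \xi|_{\widetilde W}=0 .$$

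Multiply the first relation in (6) by $\psi^a\xi$ and apply $\mu_!$. The projection formula, (4) and (5) give
$$\psi^ai_!\alpha=i_!\rho_!\big(\lambda(E)\,\theta^a(E)\,\rho^*\psi^a\alpha\big)=i_!\big(\theta^a(\mathcal N)\,\psi^a\alpha\big).$$

Now take $\alpha=1$, cap the second relation in (6) with $s_j(\xi)$, and apply $\mu_*$. This gives
$$s_j([\mathcal O_Z])=i_*\rho_*\big(s_j(\lambda(E))\cap[Q]\big),$$
and (4) finishes the proof. ∎

### 4.2. Proof of Lemma 1

Parts (a) and (b) are [F, Example 15.1.5]; we recall the argument. Let $\mathcal F$ be a coherent sheaf supported in codimension at least $q$. By dévissage,
$$[\mathcal F]\equiv\sum_{\operatorname{codim}Z=q}\operatorname{length}(\mathcal F_{\eta_Z})\,[\mathcal O_Z]\pmod{F^{q+1}},\tag{7}$$
where $\eta_Z$ is the generic point of the integral subscheme $Z$. So $\mathrm{cl}$ is surjective on cycles, and $F^q$ is generated by the classes $[\mathcal O_Z]$ with $\operatorname{codim}Z\ge q$.

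For integral $Z\subset X$, the sheaves $R^jf_*\mathcal O_Z$ are supported on $f(Z)$. If $\dim f(Z)=\dim Z$, then $Z\to f(Z)$ is finite over a dense open set. There the higher direct images vanish, and $f_*\mathcal O_Z$ has generic rank $\deg(Z/f(Z))$. Together with (7), this proves (b) at the level of cycles.

Rational equivalence on $W$ is generated by the images of the cycles $[V_0]-[V_\infty]$, where $V\subset W\times\mathbf P^1$ is integral and dominates $\mathbf P^1$ [F, §1.6]. Both $[\mathcal O_{V_0}]$ and $[\mathcal O_{V_\infty}]$ equal $[\mathcal O_V]-[\mathcal O_V(-1)]$. By (7), and by (b) for $W\times\mathbf P^1\to W$, the map $\mathrm{cl}$ factors through $\mathrm{CH}^q(W)$. This proves (a) and (b).

For (c) it suffices to treat $\beta=[\mathcal O_Z]$ and $b=[Z]$, for all $q$ and all integral $Z$ of codimension $q$. The non-regular locus of $Z$ is closed and has codimension greater than $q$ in $W$. Removing it does not change $\mathrm{CH}^j(W)$ for $j\le q$, and Lemma 4 then applies. ∎

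### 4.3. Proof of Lemma 3

By (7), multiplication by a class of rank zero maps $F^q$ into $F^{q+1}$. Such a class is therefore nilpotent. Since $\theta^a(E)$ has rank $a^{\operatorname{rk}E}$, it becomes a unit after inverting $a$.

First consider a projection $\pi\colon\mathbf P^\ell_Y\to Y$. Put $x=1-[\mathcal O(-1)]$, so that $K(\mathbf P^\ell_Y)=K(Y)[x]/(x^{\ell+1})$. Multiplying $\alpha$ by $\pi^*\gamma$ multiplies both sides of the formula by $\psi^a\gamma$. We may therefore take $\alpha=x^j$ with $0\le j\le\ell$.

The class $x^j$ is that of a linear subspace, so $\pi_!x^j=1$ and the left side is $1$. For the same reason, any series $g\in\mathbf Z[1/a][[x]]$ has as its direct image the number
$$\pi_!\,g(x)=\operatorname{Res}_{x=0}\frac{g(x)\,dx}{x^{\ell+1}(1-x)} .$$
Let $y=1-(1-x)^a$. Then $\psi^ax=y$, and $\theta^a(\mathcal O(1))$ is given by the polynomial $y/x$. The Euler sequence gives $\theta^a(-T_\pi)=a\,(x/y)^{\ell+1}$. Now $y$ is a coordinate on $\mathbf Q[[x]]$, and $dy/(1-y)=a\,dx/(1-x)$. So the right side is
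$$\operatorname{Res}_{x=0}\frac{a\,y^j\,dx}{y^{\ell+1}(1-x)}=\operatorname{Res}_{y=0}\frac{y^j\,dy}{y^{\ell+1}(1-y)}=1 .$$

In general, write $f=\pi\circ i$, where $i\colon X\to\mathbf P^\ell_Y$ is a closed immersion with normal bundle $\mathcal N$. Then $T_f=i^*T_\pi-\mathcal N$. The case of $\pi$, Lemma 4 and the projection formula give
$$\psi^af_!\alpha=\pi_!\Big(\theta^a(-T_\pi)\cdot i_!\big(\theta^a(\mathcal N)\,\psi^a\alpha\big)\Big)=f_!\big(\theta^a(-T_f)\,\psi^a\alpha\big).\qquad ∎$$
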